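\documentclass[12pt, a4paper]{amsart}
\usepackage{amsfonts,latexsym,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{{\mathbb N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Sg}{\mathbf{\Sigma}^0}
\newcommand{\Pg}{\mathbf{\Pi}^0}
\newcommand{\sign}{\operatorname{sign}}
\numberwithin{equation}{section}

\begin{document}
\title{The Schur $\ell_1$ theorem for Borel filters and ultrafilters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize in combinatorial terms the filters $\F$ of Borel class $\Pg_\omega$ for which weak and norm $\F$-convergence in $\ell_1$ agree, and show that the characterization fails in the class $\Sg_\omega$. The simplified Schur property implies the Schur property for $\Pg_4$ filters but not for $\Sg_4$ filters, which answers a question of Avil\'es, Cascales, Kadets and Leonov. We also characterize the Schur ultrafilters.
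\end{abstract}
\maketitle

\section{Preliminaries}

By Schur's theorem, weakly null sequences in $\ell_1$ are norm null. When ordinary convergence is replaced by convergence along a filter, this theorem becomes a property of the filter, and one would like to recognize the property without mentioning $\ell_1$. The problem goes back to Avil\'es, Cascales, Kadets and Leonov \cite{ACKL}. They proved that the block-respecting filters are exactly those with a simplified form of the Schur property \cite[Theorem 2.6]{ACKL}, that diagonal block-respecting filters have the full property \cite[Theorem 3.5]{ACKL}, and that so does one non-diagonal filter \cite[Theorem 3.7]{ACKL}. They left open whether the simplified property implies the full one. We know of no later improvement of these conditions. Related filter versions of theorems on Banach spaces are studied in \cite{GP} and \cite{DV}.

In this paper we add two properties to the picture, so that
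\begin{multline*}
\text{sharp Schur}\ \Rightarrow\ \text{Schur}\ \Rightarrow\ \text{hereditarily block-respecting}\\
\Rightarrow\ \text{block-respecting}.
\end{multline*}
Our main result is that the middle arrow can be reversed for every filter without an ``infinite staircase'' (Theorem \ref{main}), and hence for every filter of class $\Pg_\omega$ (Theorem \ref{borel}). This contains both sufficiency theorems of \cite{ACKL}. The class is optimal: there is a $\Sg_\omega$ counterexample (Theorem \ref{counter}). The last arrow can be reversed in the class $\Pg_4$ but not in $\Sg_4$ (Theorems \ref{borel} and \ref{simple}). The first arrow can be reversed for filters of finite Borel class and for ultrafilters, but not in general (Theorems \ref{sharp} and \ref{notsharp}). This leads to a characterization of all Schur ultrafilters (Corollary \ref{ultra}). We do not obtain a combinatorial characterization valid for completely arbitrary filters.

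Scalars are real. Filters live on countably infinite sets and are free, except for some auxiliary filters in Fubini products. A set is \emph{small} for a filter $\F$ on $N$ if its complement belongs to $\F$, and \emph{stationary} otherwise. The family of stationary sets is denoted by $\F^*$. For $I\in\F^*$ we put $\F(I)=\{A: A\cup(N\setminus I)\in\F\}$. We constantly use that one piece of any finite partition of a stationary set is stationary.

A \emph{blocking} of a countably infinite set is a partition $(D_k)_{k\in\N}$ into non-empty finite sets. A \emph{selector} is a set which meets every block in at most one point. We use the following notions from \cite{ACKL}. A filter $\F$ is
\begin{itemize}
\item \emph{Schur} if every weakly $\F$-null sequence in $\ell_1$ is norm $\F$-null;
\item \emph{simple Schur} if this holds for the sequences which also tend to $0$ coordinate-wise in the ordinary sense;
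\item \emph{block-respecting} if every blocking of a stationary set has a stationary selector;
\item \emph{diagonal} if for all $A_1\supset A_2\supset\cdots$ in $\F$ and $I\in\F^*$ there is a stationary $J\subset I$ with all $J\setminus A_m$ finite.
\end{itemize}
Normalizing, we see that $\F$ is not Schur exactly when some sequence of unit vectors $(x_n)_{n\in I}$, $I\in\F^*$, is weakly $\F(I)$-null.

The \emph{Fubini product} of filters $\HH$ on $P$ and $\G$ on $Q$ is
$$
\HH\otimes\G=\{A\subset P\times Q:\ \{p: A_p\in\G\}\in\HH\},
$$
where $A_p=\{q:(p,q)\in A\}$. This operation is associative and monotone in each factor. A set $A$ is stationary for the product if and only if $\{p:A_p\in\G^*\}\in\HH^*$. We write $\Fr$ for the Fr\'echet filter.

Filters on $N$ are regarded as subsets of the Cantor space $2^N$. For the Borel classes see \cite[Section 22]{Kec}. In particular, $\Sg_\omega$ and $\Pg_\omega$ consist of the countable unions, respectively intersections, of sets of finite class. Note that $\F(I)$ is a continuous preimage of $\F$. Also, the map $A\mapsto\{p:A_p\in\G\}$ pulls open sets back to $\Sg_{l+1}$ sets when $\G\in\Sg_l$, so
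\begin{equation}\label{class}
\HH\in\Sg_2,\quad \G\in\Sg_l\quad\Longrightarrow\quad \HH\otimes\G\in\Sg_{l+2}.
\end{equation}

The next lemma takes the place of Dvoretzky's theorem in \cite{ACKL}.

\begin{lemma}\label{rad}
For every blocking $(D_k)$ of a set $\Omega$ there are unit vectors $y_p\in\ell_1$, $p\in\Omega$, such that vectors from different blocks have disjoint supports and
$$
\sum_{p\in D_k}f(y_p)^2\le\|f\|^2\qquad(f\in\ell_\infty,\ k\in\N).
$$
In particular, $\{p:|f(y_p)|>\eps\}$ is a finite union of selectors for each $\eps>0$.
\end{lemma}
\begin{proof}
Give $D_k$ its own set of coordinates, labelled by $\sigma\in\{-1,1\}^{D_k}$, and put $y_p(\sigma)=2^{-|D_k|}\sigma_p$ for $p\in D_k$. The estimate is Bessel's inequality for the Rademacher functions.
\end{proof}

Fix a set $\Delta$ with a blocking $(\Delta_k)$ such that $|\Delta_k|=k$, and put
$$
\E=\{E\subset\Delta:\ \sup_k|\Delta_k\setminus E|<\infty\}.
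$$
This $\Sg_2$ filter is dual to the ideal $\mathcal{ED}_{\rm fin}$ (see \cite{Hru}). The vectors $(y_p)_{p\in\Delta}$ of Lemma \ref{rad} are weakly $\E$-null.

\section{Hereditarily block-respecting filters}

The Schur property passes to images of a filter, so a necessary condition should be imposed on the images too.

\begin{definition}
A filter $\F$ is \emph{hereditarily block-respecting} if for every $I\in\F^*$, every set $\Omega$ with a blocking and every map $\varphi:I\to\Omega$ there is a stationary $J\subset I$ such that $\varphi(J)$ is a selector.
\end{definition}

In the language of the Kat\v{e}tov order \cite{Hru}, this says that $\mathcal{ED}_{\rm fin}$ is not below the dual ideal of any $\F(I)$. The ultrafilters with this property are known as $\mathcal{ED}_{\rm fin}$-ultrafilters (see \cite{FKK} for the terminology).

\begin{remark}\label{use}
We apply the definition as follows. Let $r:I\to\N$, and let $\psi(n)$ belong to a finite set $\Omega_{r(n)}$ which depends only on $r(n)$. Then $\psi$ is a function of $r$ on a stationary subset of $I$. To see this, take $\varphi=(r,\psi)$ and the blocks $\{k\}\times\Omega_k$.
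\end{remark}

\begin{theorem}\label{nec}
Every Schur filter is hereditarily block-respecting.
\end{theorem}
\begin{proof}
This is the argument of \cite[Theorem 2.6]{ACKL} composed with a map. Suppose that $I\in\F^*$ and that $\varphi:I\to\Omega$ pulls every selector back to a small set. By Lemma \ref{rad}, the unit vectors $y_{\varphi(n)}$ are weakly $\F(I)$-null.
\end{proof}

This already answers the question from \cite{ACKL}.

\begin{theorem}\label{simple}
The filter $\E\otimes\Fr$ is of class $\Sg_4$. It is a simple Schur filter but not a Schur filter.
\end{theorem}
\begin{proof}
The class is given by (\ref{class}). The projection $\Delta\times\N\to\Delta$ pulls selectors back to small sets, so the filter is not Schur.

By \cite[Theorem 2.6]{ACKL} it remains to show that it is block-respecting. Let a blocking of a stationary set $I$ be given. The set $B=\{p:I_p\text{ is infinite}\}$ is $\E$-stationary. Run through $B$, visiting each element infinitely often. At each visit to $p$, pick a point of $\{p\}\times I_p$ in a block not used before. The chosen points form a selector with an infinite section over every $p\in B$, hence a stationary selector.
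\end{proof}

\section{Staircases and the Schur property}

We now isolate the only possible obstacle to the converse of Theorem \ref{nec}.

\begin{definition}
Let $I\in\F^*$ and $s,t:I\to\N$. We write $s\ll t$ if the set $\{n\in I:t(n)\le h(s(n))\}$ is small for every $h:\N\to\N$. A \emph{staircase of height $k$} on $I$ is a chain $t_0\ll t_1\ll\dots\ll t_k$. An \emph{infinite staircase} is a chain $t_0\ll t_1\ll\cdots$. We say that $\F$ has a staircase if there is one on some stationary set.
\end{definition}

For ultrafilters, $\ll$ is Puritz's ordering of skies \cite{Pur}. A staircase of height $k$ amounts to a Kat\v{e}tov reduction of the $k$-th Fubini power of $\Fr$ to $\F(I)$. Filters lying above all these powers are studied in \cite{DSR} and \cite{Kwe}.

Given $h:\N\to\N$, we can choose $0=m_0<m_1<\cdots$ so that $h(s)\le m_{r+1}$ whenever $s\le m_r$. The intervals $L_r=(m_{r-1},m_r]$ then satisfy
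\begin{equation}\label{intervals}
s\in L_r,\quad s\le t\le h(s)\quad\Longrightarrow\quad [s,t]\subset L_r\cup L_{r+1}.
\end{equation}

\begin{theorem}\label{main}
A filter with no infinite staircase is a Schur filter if and only if it is hereditarily block-respecting.
\end{theorem}
\begin{proof}
Necessity is Theorem \ref{nec}. Let $\F$ be hereditarily block-respecting, and let $(x_n)_{n\in I}$ be a weakly $\F(I)$-null sequence of unit vectors. Put $t_0=1$ and
$$
t_j(n)=\min\Big\{t\in\N:\sum_{i>t}|x_n(i)|\le4^{-j}\Big\}\qquad(j\ge1).
$$
We show that these functions form an infinite staircase. Every coordinate of $x_n$ is $\F(I)$-null, so $\{n:t_1(n)\le m\}$ is small for each $m$. Thus $t_0\ll t_1$.

Suppose that $j\ge1$ and $t_{j+1}\le h(t_j)$ on a stationary set $J\subset I$. Put $\delta=4^{-j}$, take intervals $L_r$ as in (\ref{intervals}), and let $W_r=L_r\cup L_{r+1}$. Define $r(n)$ by $t_j(n)\in L_{r(n)}$. Since $\sum_{i\ge t_j(n)}|x_n(i)|>\delta$, for $n\in J$ and $r=r(n)$ we have
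$$
\sum_{i\in W_r}|x_n(i)|>\frac{3\delta}4,\qquad \sum_{i>m_{r+1}}|x_n(i)|\le\frac\delta4 .
$$
Let $\Omega_r$ be a finite $\delta/8$-net in the unit ball of the span of the first $m_{r+1}$ basis vectors. Choose $\psi(n)\in\Omega_{r(n)}$ within $\delta/8$ of the truncation of $x_n$ to $[1,m_{r(n)+1}]$. Then
$$
\|x_n-\psi(n)\|\le\frac{3\delta}8,\qquad \sum_{i\in W_{r(n)}}|\psi(n)(i)|\ge\frac{5\delta}8 .
$$
By Remark \ref{use} we may shrink $J$ so that $\psi(n)=z_{r(n)}$ depends only on $r(n)$. We may also make the parity of $r(n)$ constant on $J$. The intervals $W_r$, $r\in r(J)$, are then disjoint.

Define $f\in\ell_\infty$ to be $0$ outside these intervals, and define it on them in increasing order. On $W_r$ put $f=\theta_r\sign z_r$, where $\theta_r=\pm1$ is chosen so that $\theta_r\sum_{i\le m_{r-1}}f(i)z_r(i)\ge0$. The vector $z_r$ vanishes to the right of $W_r$, so $|f(z_r)|\ge5\delta/8$. Hence $|f(x_n)|\ge\delta/4$ for all $n\in J$, contrary to weak $\F(I)$-convergence to $0$. Therefore $t_j\ll t_{j+1}$.
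\end{proof}

\begin{corollary}\label{two}
A diagonal filter has no staircase of height $2$. A filter with no staircase of height $2$ is a Schur filter if and only if it is block-respecting.
\end{corollary}
\begin{proof}
Let $\F$ be diagonal, and let $t_0\ll t_1$ on $I$. All the sets $\{n\in I:t_1(n)\le m\}$ are small, so $t_1$ is finite-to-one on some stationary $J\subset I$. On $J$ every function is bounded by a function of $t_1$. Thus the chain cannot be continued.

Now let $\F$ be a block-respecting filter on $\N$ with no staircase of height $2$. Given $\varphi:I\to\Omega$, let $r(n)$ be the number of the block containing $\varphi(n)$. If $r$ is bounded on a stationary set, then $\varphi$ is constant on a stationary set. Otherwise $1\ll r$, so $r\ll\mathrm{id}$ fails, and $n\le h(r(n))$ on a stationary set $I'\subset I$. The non-empty fibres of $r$ on $I'$ form a blocking. If $J$ is a stationary selector of it, then $\varphi(J)$ is a selector. So $\F$ is hereditarily block-respecting and Theorem \ref{main} applies.
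\end{proof}

In particular, \cite[Theorem 3.5]{ACKL} is a special case of Theorem \ref{main}.

\section{Borel filters}

Long staircases force a filter to be complicated. The two lemmas which make this precise belong to the circle of ideas of Kat\v{e}tov \cite{Kat} and of Debs and Saint Raymond \cite{DSR}. We prove what we need, apart from the following result of \cite{DSR}: \emph{if $\G$ is a free $\Pg_4$ filter, then every pointwise $\G$-limit of continuous real functions on $2^\N$ is of the first Baire class.}

\begin{lemma}\label{limits}
Suppose that $\F$ has a staircase of height $k\ge1$ on $I$. Then for every $\Sg_k$ set $B\subset2^\N$ there are clopen sets $O_n$ such that $\chi_B=\F(I)\text{-}\lim\chi_{O_n}$ pointwise.
\end{lemma}
\begin{proof}
Let $\mathcal L_0$ be the algebra of clopen sets, and let $\mathcal L_{j+1}$ be the algebra of pointwise limits of sequences from $\mathcal L_j$. Countable unions of members of $\mathcal L_j$ lie in $\mathcal L_{j+1}$, so $\Sg_k\subset\mathcal L_k$. Hence
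$$
\chi_B=\lim_{a_1}\dots\lim_{a_k}\chi_{O(a_1,\dots,a_k)}
$$
for some clopen sets $O(a_1,\dots,a_k)$.

Fix $z\in2^\N$. There are thresholds $h_j(a_1,\dots,a_{j-1})$, the first being a constant, such that $\chi_{O(a_1,\dots,a_k)}(z)=\chi_B(z)$ whenever every $a_j$ exceeds its threshold. Choose $h(m)\ge m$ larger than all thresholds whose arguments are at most $m$. Outside a small set we have $t_j(n)>h(t_{j-1}(n))$ for $j=1,\dots,k$. Thus $O_n=O(t_1(n),\dots,t_k(n))$, with $O_n=\emptyset$ off $I$, is as required.
\end{proof}

\begin{lemma}\label{height}
\begin{enumerate}
\item A $\Pg_4$ filter has no staircase of height $2$.
\item A $\Sg_k$ filter has no staircase of height $k$.
\item A $\Pg_\omega$ filter has no infinite staircase.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume that a filter $\F$ on $\N$ has such a staircase on $I$. Recall that $\F(I)$ is of the same class as $\F$.

(1) Apply Lemma \ref{limits} to a countable dense set. Its characteristic function has no point of continuity, which contradicts the result quoted above.

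(2) In Lemma \ref{limits} the complement of $B$ is the preimage of $\F(I)$ under the continuous map $z\mapsto\{n:z\notin O_n\}$. So every $\Pg_k$ subset of $2^\N$ would be $\Sg_k$, which is false.

(3) Let $A=\bigcup_m A_m$ and $B=\bigcup_m B_m$ be disjoint subsets of $2^\N$, with all $A_m$, $B_m$ of finite class. Take clopen sets $A_{m,n}$, $B_{m,n}$ which converge to $A_m$, $B_m$ along $\F(I)$, and put
$$
O_n=\bigcup_{m\le n}\Big(A_{m,n}\setminus\bigcup_{l\le m}B_{l,n}\Big).
$$
If $z\in A_m$, then for $n$ in a member of $\F(I)$ we have $n\ge m$, $z\in A_{m,n}$ and $z\notin B_{l,n}$ for $l\le m$. For these $n$, $z\in O_n$. If $z\in B_m$, then for $n$ in a member of $\F(I)$ we have $z\in B_{m,n}$ and $z\notin A_{l,n}$ for $l<m$. For these $n$, $z\notin O_n$. So $A$ and $B$ lie in the disjoint $\Pg_\omega$ sets
$$
\{z:\{n:z\in O_n\}\in\F(I)\}\quad\text{and}\quad\{z:\{n:z\notin O_n\}\in\F(I)\}.
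$$
By \cite[Theorem 22.16]{Kec}, any two disjoint $\Pg_\omega$ sets are separated by a $\mathbf\Delta^0_\omega$ set, while some two disjoint $\Sg_\omega$ subsets of $2^\N$ are not. This is a contradiction.
\end{proof}

Combining Lemma \ref{height} with Theorem \ref{main} and Corollary \ref{two}, we obtain the characterization.

\begin{theorem}\label{borel}
A filter of class $\Pg_\omega$ is a Schur filter if and only if it is hereditarily block-respecting. A filter of class $\Pg_4$ is a Schur filter if and only if it is block-respecting.
\end{theorem}

The next lemma helps to verify the criterion for Fubini products. Let $\HH_1,\dots,\HH_M$ be filters, free or not, on countable sets $P_1,\dots,P_M$. Let $X\subset P_1\times\dots\times P_M$ and $\varphi:X\to\Omega$. Say that $s\in P_1\times\dots\times P_i$ is \emph{marked by} $v\in\Omega$ if the section of $\varphi^{-1}(v)$ at $s$ is stationary for $\HH_{i+1}\otimes\dots\otimes\HH_M$. For $i=M$ this means $s\in\varphi^{-1}(v)$.

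\begin{lemma}\label{fibres}
Suppose that $X$ is stationary for $\HH_1\otimes\dots\otimes\HH_M$ and that no fibre of $\varphi$ is. Then there are $i\in\{1,\dots,M\}$ and a set $S$, stationary for $\HH_1\otimes\dots\otimes\HH_{i-1}$, such that for all $s\in S$ and all finite $V\subset\Omega$ the set
$$
\{u\in P_i:(s,u)\text{ is marked by some }v\notin V\}
$$
is $\HH_i$-stationary. For $i=1$, the set $S$ consists of the empty sequence.
\end{lemma}
\begin{proof}
Let $Z_i$ be the set of marked sequences of length $i$. Then $Z_0=\emptyset$ and $Z_M=X$. Take the least $i$ for which $Z_i$ is stationary. Since $Z_{i-1}$ is small, the set $S=\{s\notin Z_{i-1}:(Z_i)_s\in\HH_i^*\}$ is stationary. An element $s\in S$ is unmarked, so each single $v$ marks $(s,u)$ only for an $\HH_i$-small set of $u$. Removing finitely many such sets from $(Z_i)_s$ leaves a stationary set.
\end{proof}

\begin{corollary}
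Every finite Fubini power of $\Fr$ is a Schur filter.
\end{corollary}
\begin{proof}
These filters are of finite class by (\ref{class}). Let $\varphi$ map a stationary set into a set with a blocking. If some fibre is stationary, it has a one-point image and we are done. Otherwise take $i$ and $S$ from Lemma \ref{fibres}. Run through the pairs $(s,m)\in S\times\N$. For each pair choose $u>m$ and a point $v$ in a block not used before such that $v$ marks $(s,u)$. The chosen points form a selector with stationary preimage.
\end{proof}

For the square of $\Fr$ this is \cite[Theorem 3.7]{ACKL}.

\section{A hereditarily block-respecting filter which is not Schur}

Theorem \ref{simple} shows that the second half of Theorem \ref{borel} is optimal. We now show the same for the first half. The idea is to average many weakly null sequences, while leaving a vanishing proportion of them unconstrained. The unconstrained ones do not affect the average, but they give enough freedom to find selectors.

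Put $N_r=\Delta^{2^r}$ and let $N$ be the disjoint union of the sets $N_r$, $r\in\N$. For $K,C\subset\{1,\dots,2^r\}$ let $\HH(K,C)$ be the filter on $\Delta^K$ with base
$$
\{u\in\Delta^K:u_j\in E\text{ for all }j\in K\setminus C\},\qquad E\in\E.
$$
It depends on $C$ only through $C\cap K$. If $K\subset C$, it is the trivial filter $\{\Delta^K\}$, for which all non-empty sets are stationary. The filter $\HH(K,C)$ is $\Sg_2$: it is the projection of the $\sigma$-compact set of pairs $(A,E)$ such that $E\in\E$ and $A$ contains the set displayed above.

For $1\le m\le r$, cut $\{1,\dots,2^r\}$ into consecutive intervals $K_1,\dots,K_{2^m}$ of length $2^{r-m}$. Define filters on $N_r$ by
\begin{align*}
\G(r,m,C)&=\HH(K_1,C)\otimes\dots\otimes\HH(K_{2^m},C),\\
\G(r,m)&=\bigcap\{\G(r,m,C):|C|\le2^{r-m}\}.
\end{align*}
A set is $\G(r,m)$-stationary exactly when it is $\G(r,m,C)$-stationary for one of these finitely many $C$. If $K'$, $K''$ are the halves of $K$, then $\HH(K,C)\subset\HH(K',C)\otimes\HH(K'',C)$. Hence, for $m<r$,
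\begin{equation}\label{mono}
\G(r,m,C)\subset\G(r,m+1,C),\qquad \G(r,m)\subset\G(r,m+1).
\end{equation}
Finally, put
$$
\F_m=\{A\subset N:A\cap N_r\in\G(r,m)\text{ for all large }r\},\qquad \F_\infty=\bigcup_m\F_m .
$$
By (\ref{mono}), $\F_\infty$ is an increasing union of free filters, and we have two facts.
\begin{enumerate}
\item[(S1)] If $Y\in\F_\infty^*$, then for each $m$ the set $Y\cap N_r$ is $\G(r,m)$-stationary for infinitely many $r$.
\item[(S2)] If for infinitely many $m$ there is an $r\ge m$ such that $Y\cap N_r$ is $\G(r,m)$-stationary, then $Y\in\F_\infty^*$.
\end{enumerate}

\begin{theorem}\label{counter}
The filter $\F_\infty$ is of class $\Sg_\omega$ and is hereditarily block-respecting, but it is not a Schur filter.
\end{theorem}
\begin{proof}
By (\ref{class}), each $\G(r,m)$ is of class $\Sg_l$ with $l=2^{m+1}$, independently of $r$. So $\F_m\in\Sg_{l+2}$ and $\F_\infty\in\Sg_\omega$.

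Identify $\ell_1$ with the $\ell_1$-sum of countably many copies of itself. Using the vectors $(y_p)_{p\in\Delta}$, define the unit vectors
\begin{equation}\label{xu}
x_u=2^{-r}(y_{u_1},\dots,y_{u_{2^r}},0,0,\dots)\qquad(u\in N_r).
\end{equation}
Let $f=(f_1,f_2,\dots)$ be a functional with $\|f\|\le1$, and let $\eps>0$. The set $E=\{p:|f_j(y_p)|\le\eps\text{ for all }j\le2^r\}$ belongs to $\E$. Considering those $u$ with $u_j\in E$ for all $j\notin C$, we get
\begin{equation}\label{estimate}
\{u\in N_r:|f(x_u)|\le\eps+2^{-r}|C|\}\in\G(r,m,C).
\end{equation}
Thus $\{u:|f(x_u)|\le\eps+2^{-m}\}\in\F_m$ for every $m$. So $(x_u)$ is weakly $\F_\infty$-null, and $\F_\infty$ is not Schur.

Now let $X\in\F_\infty^*$ and $\varphi:X\to\Omega$, where $\Omega$ has a blocking. By (S1) choose $r_1<r_2<\cdots$ with $r_m>m$, and sets $C_m$ with $|C_m|\le2^{r_m-m-1}$, such that $X_m=X\cap N_{r_m}$ is stationary for $\G_m=\G(r_m,m+1,C_m)$. We need a selector with stationary preimage. There are two cases.

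\emph{Case 1: for infinitely many $m$, the map $\varphi$ takes a constant value $v_m$ on a $\G_m$-stationary subset of $X_m$.} Along an infinite set of these $m$, the points $v_m$ either coincide or lie in distinct blocks. They then form a selector, whose preimage is stationary by (\ref{mono}) and (S2).

\emph{Case 2: for all large $m$, no fibre of $\varphi|_{X_m}$ is $\G_m$-stationary.} Apply Lemma \ref{fibres} to $\varphi|_{X_m}$ and the $2^{m+1}$ factors of $\G_m$. We get a factor $\HH(K^m,C_m)$, with $|K^m|=2^{r_m-m-1}$, and a set $S_m$ which is stationary for the product of the preceding factors. Run through the countably many pairs $(m,s)$ with $s\in S_m$. For each pair choose one $u\in\Delta^{K^m}$ and a point $v$ in a block not used before such that $v$ marks $(s,u)$.

The chosen points form a selector $T$. Put $J=\varphi^{-1}(T)$ and $C_m'=C_m\cup K^m$. Passing from $C_m$ to $C_m'$ makes the distinguished factor trivial and does not change the others. For the trivial factor a single $u$ suffices, so $J\cap N_{r_m}$ is $\G(r_m,m+1,C'_m)$-stationary. By (\ref{mono}) it is $\G(r_m,m,C'_m)$-stationary. Since $|C'_m|\le2^{r_m-m}$, it is $\G(r_m,m)$-stationary. By (S2), $J\in\F_\infty^*$.
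\end{proof}

\begin{corollary}\label{CH}
Under the continuum hypothesis there is a hereditarily block-respecting ultrafilter which is not Schur.
\end{corollary}
\begin{proof}
Suppose that all finite intersections of sets $X_1,X_2,\dots$ are $\F_\infty$-stationary. By (S1) choose $r_m\ge m$ so that $X_1\cap\dots\cap X_m\cap N_{r_m}$ is $\G(r_m,m)$-stationary. The union $Y$ of these sets is stationary by (S2), and each $Y\setminus X_m$ is small.

Enumerate in type $\omega_1$ all pairs consisting of a map $\varphi_\alpha:N\to\N$ and a blocking of $\N$. The preceding paragraph and Theorem \ref{counter} let us choose stationary sets $Y_\alpha$ recursively, so that $Y_\alpha\setminus Y_\beta$ is small for $\beta<\alpha$ and $\varphi_\alpha(Y_\alpha)$ is a selector of the $\alpha$-th blocking. Let $\U$ be generated by $\F_\infty$ and all the $Y_\alpha$. Maps into a two-point block show that $\U$ is an ultrafilter. It is hereditarily block-respecting by construction, and the unit vectors (\ref{xu}) are weakly $\U$-null.
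\end{proof}

Some extra axiom is needed here. A block-respecting ultrafilter is a Q-point, and consistently there are none \cite{Mil}.

\section{The sharp Schur property. Open problems}

For the Fr\'echet filter, the gliding hump method gives a functional which almost norms a whole subsequence. Here is the filter version of that statement.

\begin{definition}
A filter $\F$ is \emph{sharp Schur} if for every $I\in\F^*$, all unit vectors $x_n\in\ell_1$ $(n\in I)$ and every $\eps>0$ there is an $f\in\ell_\infty$, $\|f\|\le1$, such that $\{n\in I:f(x_n)>1-\eps\}$ is stationary.
\end{definition}

For such a filter, every sequence in $\ell_1$ satisfies
$$
\F\text{-}\limsup\|x_n\|=\sup_{\|f\|\le1}\F\text{-}\limsup f(x_n).
$$
In particular, $\F$ is Schur. The sharp property is described, for all filters, by replacing points with measures in the definition of a hereditarily block-respecting filter.

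\begin{lemma}\label{measures}
A filter $\F$ is sharp Schur if and only if the following holds.
\begin{enumerate}
\item[(M)] Let $I\in\F^*$, let $\Omega$ have a blocking, and let $\lambda_n$ $(n\in I)$ be probability measures on $\Omega$, each concentrated on some selector. Then for every $\eps>0$ there is a selector $T$ such that $\{n\in I:\lambda_n(T)>1-\eps\}$ is stationary.
\end{enumerate}
\end{lemma}
\begin{proof}
Given the measures $\lambda_n$, the vectors $x_n=\sum_p\lambda_n(p)y_p$ have norm $1$. If $\|f\|\le1$, then $T=\{p:f(y_p)>3/4\}$ is a selector by Lemma \ref{rad}, and $f(x_n)>1-\eps/4$ implies $\lambda_n(T)>1-\eps$.

Conversely, given unit vectors $x_n$, use the blocks $\{i\}\times\{-1,1\}$ and the measures $\lambda_n(i,\theta)=\max(\theta x_n(i),0)$. For a selector $T$ put $f(i)=\theta$ if $(i,\theta)\in T$, and $f(i)=0$ if $T$ misses the $i$-th block. Then $f(x_n)\ge2\lambda_n(T)-1$.
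\end{proof}

\begin{theorem}\label{sharp}
A Schur filter $\F$ is sharp Schur in each of the following cases:
\begin{enumerate}
\item for some $k$, $\F$ has no staircase of height $k$ (for instance, $\F$ is diagonal or of finite Borel class);
\item $\F$ is an ultrafilter.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $(x_n)_{n\in I}$ be unit vectors and let $0<\eps<1/4$.

(1) For $0\le\alpha<1$ put $q_\alpha(n)=\min\{t\in\N:\sum_{i\le t}|x_n(i)|\ge\alpha\}$. The set $\{\alpha:q_\alpha(n)=i\}$ has length $|x_n(i)|$. Cut $[0,1-\eps]$ into $k$ equal parts. The $k+1$ corresponding functions $q_\alpha$ do not form a staircase. So, for one of the parts $[\alpha,\beta]$ and some $h$, we have $q_\beta\le h(q_\alpha)$ on a stationary set. Keep this part and pass to this set. Treat each of the other parts in the same way, and iterate. Each round multiplies the remaining length by $1-1/k$.

After finitely many rounds we have a stationary $J\subset I$, finitely many non-overlapping intervals $[\alpha,\beta]$ of total length greater than $1-2\eps$, and one function $h$ such that $q_\beta\le h(q_\alpha)$ on $J$ for all these intervals. Take $L_r$ as in (\ref{intervals}). Then there is a number $d$ such that for each $n\in J$ we can choose $r_1(n)<\dots<r_d(n)$ with
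$$
\sum_{l\le d}\ \sum_{i\in L_{r_l(n)}}|x_n(i)|>1-2\eps .
$$

By Theorem \ref{nec} and Remark \ref{use}, we may shrink $J$ so that, for each $l$, the number $r_l(n)$ determines both $r_1(n),\dots,r_{l-1}(n)$ and the restriction of $\sign x_n$ to $L_{r_l(n)}$. For $l'<l$ we thus have $r_{l'}=g(r_l)$ on $J$, where $g$ is a partial function with $g(r)<r$. Colour $\N$ recursively in two colours so that $r$ and $g(r)$ always differ in colour. Shrinking $J$ so that $r_l$ has constant colour makes $r_{l'}(J)$ and $r_l(J)$ disjoint. Do this for all pairs $l'<l$. Now there is an $f$ with $\|f\|\le1$ which equals $\sign x_n$ on $L_{r_l(n)}$ for all $n\in J$ and $l\le d$. It satisfies $f(x_n)>1-4\eps$ on $J$.

(2) Let $Z$ be the Banach space ultrapower of $\ell_1$ along $\F$. Let $Q:Z\to\ell_1^{**}=C(\beta\N)^*$ be the contraction given by the weak* $\F$-limit. It is injective because $\F$ is Schur. The positive and negative parts of the vectors $x_n$ give positive Radon measures $\mu^\pm=Q(x_n^\pm)$ with $\|\mu^+\|+\|\mu^-\|=1$. Put $\nu=\mu^+\wedge\mu^-$.

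Choose $g_k\in\ell_\infty=C(\beta\N)$ converging to $d\nu/d\mu^+$ in $L_1(\mu^+)$. The distance in $Z$ between $(g_kx_n^+)_n$ and $(g_lx_n^+)_n$ equals $\int|g_k-g_l|\,d\mu^+$. So these elements converge to some $a\in Z$, and $Qa=\nu$. In the same way $(x_n^-)$ yields $b\in Z$ with $Qb=\nu$. Since $x_n^+$ and $x_n^-$ have disjoint supports,
$$
\|a-b\|=\|a\|+\|b\|\ge2\|\nu\|.
$$
But $a=b$ by injectivity, so $\nu=0$. Hence $\|\mu^+-\mu^-\|=1$, and $\F\text{-}\lim f(x_n)>1-\eps$ for some $f$ of norm $1$.
\end{proof}

\begin{corollary}\label{ultra}
An ultrafilter is a Schur filter if and only if it satisfies \textup{(M)}.
\end{corollary}

For Dirac measures, (M) says that the filter is hereditarily block-respecting. Corollary \ref{CH} shows that, under the continuum hypothesis, Dirac measures are not enough. For general filters, on the other hand, (M) is not necessary, and the Schur property admits no quantitative form with a universal constant.

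\begin{theorem}\label{notsharp}
For every $c\in(0,1)$ there are a Borel Schur filter $\F$ and unit vectors $x_u\in\ell_1$ such that $\F\text{-}\limsup|f(x_u)|\le c\|f\|$ for all $f\in\ell_\infty$.
\end{theorem}
\begin{proof}
We use the notation of Section 5. Let $A\in\F$ mean the following: for each rational $c'\in(0,c)$ and all large $r$, we have $A\cap N_r\in\G(r,r,C)$ whenever $|C|\le c'2^r$. This is a free Borel filter, and by (\ref{estimate}) the vectors (\ref{xu}) satisfy the required inequality. The $j$-th factor of $\G(r,r,C)$ is trivial for $j\in C$ and equals $\E$ otherwise.

Suppose that $X\in\F^*$ and that unit vectors $(z_u)_{u\in X}$ are weakly $\F(X)$-null. There are $c'<c$, an infinite $R\subset\N$ and sets $C_r$ with $|C_r|\le c'2^r$ such that $X\cap N_r$ is $\G(r,r,C_r)$-stationary for $r\in R$. Put $\delta=(c-c')/2$, $\eta=\delta/10$ and $\eta_r=2^{-r-1}\eta$. We may assume that $\lceil\delta2^r\rceil\le\frac32\delta2^r$ for $r\in R$.

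\emph{Step 1: a tree.} Form a tree whose root has the children $(r)$, $r\in R$. Its nodes of level $j$ above $(r)$, for $0\le j\le2^r$, are those $(r,p_1,\dots,p_j)$ at which the section of $X\cap N_r$ is stationary for the remaining factors of $\G(r,r,C_r)$. The leaves are points of $X$. The children of a node of level $j-1$ form a stationary set for the $j$-th factor. At each such node $s$ fix an ultrafilter $\U_s$ on the children, possibly principal, which dominates the trace of that factor. At the root fix any free ultrafilter.

Put $w_u=z_u$ at the leaves. At any other node $s$, let $w_s$ be the coordinate-wise $\U_s$-limit of $w_t$ over the children $t$ of $s$. Then $\|w_s\|\le1$. At the root $w_s=0$, since the coordinates of $z_u$ are $\F(X)$-null. For a child $t$ of $s$ put $d_t=w_t-w_s$. Then $d_t\to0$ coordinate-wise along $\U_s$, and $z_u$ is the sum of the vectors $d_t$ along the branch leading to $u$.

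Colour each leaf above $(r)$ by the integer parts of the numbers $\|d_t\|/\eta_r$ along its branch. There are finitely many colours. By backward induction on the level, we may shrink the sets of children to members of the ultrafilters so that only one colour remains above each $(r)$. This gives numbers $m(r,j)\ge0$ with
$$
m(r,j)\le\|d_t\|\le m(r,j)+\eta_r
$$
for all nodes $t$ of level $j$ above $(r)$. By the triangle inequality, $\sum_{j=0}^{2^r}m(r,j)\ge1-\eta$. Let $B_r\subset\{1,\dots,2^r\}$ consist of $\lceil\delta2^r\rceil$ indices with the largest values $m(r,j)$. Then
$$
m(r,0)+\sum_{j\in B_r}m(r,j)\ge\frac\delta2,\qquad |C_r\cup B_r|\le\Big(c-\frac\delta2\Big)2^r .
$$

\emph{Step 2: a functional.} Call a node \emph{active} if it is the root, or if it lies above some $(r)$ and its children have level in $B_r$. By a gliding hump, choose for each active $s$ children $t(s,l)$, $l\in\N$, and finite sets $W(s,l)\subset\N$ with the following properties. All the sets $W(s,l)$ are pairwise disjoint. The children chosen at the root are distinct. The norm of $d_{t(s,l)}$ outside $W(s,l)$ is at most $\eta$ if $s$ is the root, and at most $\eta_r$ if $s$ lies above $(r)$.

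Let $s_0$ be the root and $s_1,s_2,\dots$ the other active nodes. For an infinite set $A=\{a_1<a_2<\cdots\}\subset\N$ put
$$
W_A=\bigcup_{l\in A}W(s_0,l)\ \cup\ \bigcup_{i\ge1}W(s_i,a_i).
$$
Almost disjoint sets $A$ give almost disjoint sets $W_A$. For each non-leaf node $s$, the formula $\nu_s(W)=\lim_{\U_s}\|\chi_Wd_t\|$ defines a bounded finitely additive measure vanishing on finite sets. There are countably many nodes, so an uncountable almost disjoint family contains an $A$ with $\nu_s(W_A)=0$ for all $s$. Let $f=\sign d_{t(s,l)}$ on each set $W(s,l)$ used in $W_A$, and let $f=0$ elsewhere.

\emph{Step 3: a stationary set.} Let $J$ be the set of leaves reached by the following moves. From $s_0$ go to any $t(s_0,l)$ with $l\in A$. From $s_i$, $i\ge1$, go to $t(s_i,a_i)$. From an inactive node $s$ above $(r)$ go to any child $t$ with $|f(d_t)|\le\eta_r$; these children form a member of $\U_s$. Then $J\cap N_r$ is $\G(r,r,C_r\cup B_r)$-stationary for infinitely many $r$, so $J\in\F^*$. For $u\in J\cap N_r$, summing along the branch gives
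$$
f(z_u)\ge\frac\delta2-2\eta-2^r\cdot2\eta_r=\frac\delta5 .
$$
This contradicts the choice of $(z_u)$. Hence $\F$ is Schur.
\end{proof}

What remains open is a combinatorial description of the Schur filters which have infinite staircases and are not ultrafilters. By Theorems \ref{counter} and \ref{notsharp}, it must lie strictly between being hereditarily block-respecting and (M). One intermediate condition is obtained from (M) by asking only for a selector $T$ such that $\lambda_n(T)$ is not $\F(I)$-null. This condition is necessary, since otherwise the unit vectors $\sum_p\lambda_n(p)y_p$ are weakly $\F(I)$-null by Lemma \ref{rad}. We do not know whether it is sufficient, even for ultrafilters.

\end{document}
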